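\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\title[Critical thresholds by duality]{On the critical thresholds for the Euler-Poisson-alignment system: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\dd{\mathrm{d}}
\def\pa{\partial}

\begin{document}

\begin{abstract}
We give a short proof of the critical threshold theorem of Luan, Tan and Wu for the 1D pressureless Euler-Poisson equations with a variable background and nonlocal velocity alignment. Along a characteristic, the inverse density obeys a linear system whose two coefficients are only known to lie in given intervals. Testing this system against solutions of a scalar second order ODE bounds the inverse density from above and from below by affine functions of the initial state. The zero lines of these functions are the tangent lines of the threshold curves. Global regularity and finite time blowup both follow, with the same regions and the same admissible conditions, for every strength of alignment.
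\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns a pressureless fluid on the torus $\T=\R/\mathbb Z$, driven by an electric force and an alignment force:
\begin{equation}\label{eq:EPA}
\begin{cases}
\,\pa_t\rho+\pa_x(\rho u)=0,\\
\,\pa_t(\rho u)+\pa_x(\rho u^2)=-k\rho\,\pa_x\phi+\rho\big(\psi*(\rho u)-u\,\psi*\rho\big),\\
\,-\pa_x^2\phi=\rho-c.
\end{cases}
\end{equation}
The density $\rho$ and the velocity $u$ start from given data $(\rho_0,u_0)$. The background $c=c(x,t)$ and the communication protocol $\psi$ are prescribed. We refer to \eqref{eq:EPA} as the \emph{Euler-Poisson-alignment} (EPA) system.

\subsection{The Euler-Poisson equations}
For $\psi\equiv0$ and constant $c$, Engelberg, Liu and Tadmor \cite{ELT} found a \emph{critical threshold}: a pointwise condition on the data that separates global regularity from blowup. Bhatnagar and Liu described the sharp threshold under linear damping \cite{BL1}, and treated variable backgrounds for attractive forces \cite{BL2}. For repulsive forces with a variable background, Choi, Kim, Koo and Tadmor \cite{CKKT} obtained subcritical and supercritical regions by means of Lyapunov functions. See also \cite{Roz} for blowup in the undamped problem.

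\subsection{The Euler-alignment system}
For $k=0$, \eqref{eq:EPA} is the hydrodynamic form of the Cucker-Smale model \cite{CS}. Its thresholds were first studied in \cite{TT}. The sharp one-dimensional threshold is due to Carrillo, Choi, Tadmor and Tan \cite{CCTT}, who introduced the quantity $G$ used below. Recent breakdown criteria can be found in \cite{CT}.

\subsection{The Euler-Poisson-alignment system}
With both forces present, solutions oscillate and the dynamics along a characteristic is not closed. For constant $c>0$, Bhatnagar, Liu and Tan \cite{BLT} built invariant regions by gluing trajectories of constant coefficient systems. Luan, Tan and Wu \cite{LTW} extended this construction to variable $c$, thereby unifying the thresholds of \cite{BLT} and \cite{CKKT}. To our knowledge, theirs is the only proof of the general theorem so far. It uses eight regional comparison principles for Lyapunov functions with square root singularities, two invariance arguments, a four-stage estimate of the blowup time, and explicit integration of the boundary arcs.

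Our purpose is to prove the same theorem from one identity, \eqref{eq:identity} below. It yields
\[
L^\flat_t\Big(\frac{G_0}{\rho_0},\frac1{\rho_0}\Big)\le\frac1{\rho}\le L^\sharp_t\Big(\frac{G_0}{\rho_0},\frac1{\rho_0}\Big)
\]
along every characteristic, where $L^\flat_t$ and $L^\sharp_t$ are affine functions determined by $k$ and the bounds on the coefficients. The solution is global if the left side is always positive, and it blows up if the right side vanishes. An elementary convexity argument identifies these two conditions with the regions of \cite{LTW}. We never track the position of the solution in the phase plane, and we need no explicit solution formulas.

The threshold curves and the admissible conditions are taken from \cite{LTW}, and have their origin in \cite{BLT,CKKT}. Pairing a solution with an adjoint solution whose coefficients are extremal is a classical idea of control theory. It underlies Pontryagin's maximum principle \cite{PBGM}, the theory of barriers for constrained systems \cite{DL,EAS}, and the study of worst-case switching \cite{Mar}. What we add is the observation that, for the EPA system, this pairing gives sufficient conditions in both directions and reproduces the known regions exactly. No result of the works cited in this introduction is used in the proof.

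\subsection{Outline of the paper}
Section \ref{sec:results} states the theorem and Section \ref{sec:construction} defines its regions. The proof is in Section \ref{sec:proof}. Section \ref{sec:extensions} records some by-products. Appendix \ref{sec:LWP} derives the routine local theory from the linear transport estimate.

\section{Statements of main results}\label{sec:results}
We work under the hypotheses of \cite{LTW}. Fix $\sigma>\frac12$, let $M=\int_\T\rho_0\,\dd x$, and assume
\begin{gather}
\int_\T c(x,t)\,\dd x=M\quad\text{for all }t\ge0,\tag{A1}\label{A1}\\
c\in W^{1,\infty}\big(\R_+;H^\sigma(\T)\big)\cap L^\infty\big(\R_+;H^{\sigma+1}(\T)\big),\tag{A2}\\
0<c_-\le c\le c_+,\tag{A3}\\
k>0,\tag{A4}\\
0<\psi_-\le\psi\le\psi_+.\tag{A5}\label{A5}
\end{gather}

\subsection{Reformulation of the system}
Put $\nu=\psi*\rho$ and $G=\pa_xu+\nu$. Where $\rho>0$, the momentum equation reads
\begin{equation}\label{eq:u}
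\pa_tu+u\,\pa_xu=-k\,\pa_x\phi+\psi*(\rho u)-\nu u.
\end{equation}
We differentiate in $x$ and use $\pa_t\nu=-\pa_x\,\psi*(\rho u)$ to obtain
\begin{equation}\label{eq:main}
\pa_t\rho+\pa_x(\rho u)=0,\qquad \pa_tG+\pa_x(Gu)=k(\rho-c).
\end{equation}
The pair $(\rho,G)$ determines $u$ up to its mean. We fix the mean by integrating \eqref{eq:u}; the threshold argument does not depend on how it is fixed. Since mass is conserved,
\begin{equation}\label{eq:box}
(c,\nu)\in B:=[c_-,c_+]\times[\nu_-,\nu_+],\qquad \nu_\pm:=M\psi_\pm.
\end{equation}

\subsection{Local well-posedness}
The following standard statement, which corresponds to \cite[Theorem 2.1]{LTW}, is proved in Appendix \ref{sec:LWP}.

\begin{theorem}[Local well-posedness]\label{thm:LWP}
Assume \eqref{A1}--\eqref{A5}, $\rho_0>0$ and $\rho_0,G_0\in H^\sigma(\T)$. Then \eqref{eq:EPA} has a unique solution
\[
(\rho,u)\in C\big([0,T_*);H^\sigma(\T)\times H^{\sigma+1}(\T)\big)
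\]
on a maximal interval $[0,T_*)$, and $\rho>0$. If $T_*<\infty$, then
$\int_0^{T_*}\big(\|\rho\|_{L^\infty}+\|G\|_{L^\infty}\big)\,\dd t=\infty$.
\end{theorem}

\subsection{Global regularity versus finite time blowup}
Let $X(t;x)$ be the characteristic defined by $\pa_tX=u(X,t)$ and $X(0;x)=x$. The regions $\widehat\Sigma_\flat,\widehat\Sigma_\sharp\subset\R\times\R_+$ and the admissible conditions in the next theorem are those of \cite{LTW}. They are defined in Section \ref{sec:construction}. The statement combines Theorems 2.2, 3.2 and 3.3 of that paper.

\begin{theorem}[Critical thresholds]\label{thm:main}
Let $(\rho,u)$ be the solution given by Theorem \ref{thm:LWP}.
\begin{itemize}
\item Global well-posedness: suppose that $\nu_-\ge2\sqrt{kc_+}$, or else that the admissible conditions \eqref{AC1}--\eqref{AC3} hold for the subcritical curve. If $(G_0(x),\rho_0(x))\in\widehat\Sigma_\flat$ for every $x\in\T$, then $T_*=\infty$.
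\item Finite time blowup: if $(G_0(x_*),\rho_0(x_*))\in\widehat\Sigma_\sharp$ for some $x_*\in\T$, then $T_*<\infty$. Moreover, a singular shock forms along some characteristic $X(t;y)$:
\begin{equation}\label{eq:shock}
\rho(X(t;y),t)\to\infty,\quad G(X(t;y),t)\to-\infty,\quad \pa_xu(X(t;y),t)\to-\infty\quad\text{as }t\uparrow T_*.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}[Location of the shock]
As in the proof in \cite{LTW}, the limits in \eqref{eq:shock} are taken along the characteristic. That paper writes $y=x_*$. Its argument, like ours, shows that every solution of the system \eqref{S} below that starts from the state at $x_*$ reaches $1/\rho=0$ in finite time. Thus $y=x_*$ unless another characteristic breaks down earlier.

This proviso cannot be removed. Take $c\equiv\psi\equiv\rho_0\equiv1$ and $u_0=-\lambda\sin2\pi x$. Then $1/\rho(X(t;x),t)=1+a(t)u_0'(x)$, where $\ddot a+\dot a+ka=0$, $a(0)=0$ and $\dot a(0)=1$. For large $\lambda$ all points near $0$ are supercritical, but at time $T_*$ the density blows up only for $x=0$.
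\end{remark}

\section{Construction of the critical thresholds}\label{sec:construction}

\subsection{A linear system along characteristics}
Let $'$ denote the derivative along $X(t;x)$. By \eqref{eq:main}, $\rho'=-\rho(G-\nu)$ and $G'=-G(G-\nu)+k(\rho-c)$. As in \cite{ELT,BLT}, the variables $w=G/\rho$ and $s=1/\rho$ make this system linear:
\begin{equation}\label{S}\tag{S}
w'=k(1-cs),\qquad s'=w-\nu s.
\end{equation}
From now on, a \emph{solution of \eqref{S}} means an absolutely continuous solution for some measurable coefficients $(c(t),\nu(t))\in B$.

\subsection{The threshold curves}
The subcritical curve $\gamma_\flat$ and the supercritical curve $\gamma_\sharp$ each consist of at most four arcs. The $i$-th arc uses the corner $(c_i,\nu_i)$ of $B$ listed here:
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
i&1&2&3&4\\\hline
\gamma_\flat&(c_+,\nu_+)&(c_+,\nu_-)&(c_-,\nu_-)&(c_-,\nu_+)\\
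\gamma_\sharp&(c_-,\nu_-)&(c_-,\nu_+)&(c_+,\nu_+)&(c_+,\nu_-)
\end{array}
\end{equation}
We treat both curves at once and omit the subscript. The curve $\gamma(\tau)=(W(\tau),S(\tau))$ is continuous and starts from $(0,0)$ at $\tau_0=0$. On the $i$-th arc $\tau_{i-1}\le\tau\le\tau_i$, it solves \eqref{S} backward in time:
\begin{equation}\label{eq:arc}
\dot W=k(c_iS-1),\qquad \dot S=\nu_iS-W.
\end{equation}
Arcs 1 and 3 end at the next zero of $\dot W$, and arcs 2 and 4 end at the next zero of $\dot S$. Write $(w_i,s_i)=\gamma(\tau_i)$ for $i\ge1$. If an arc never ends, the construction stops there, and we set $\tau_i=\infty$ and $s_i=\lim_{\tau\to\infty}S(\tau)$.

When $\tau_2<\infty$, the \emph{admissible conditions} are
\begin{gather}
s_2>1/c_3,\tag{AC1}\label{AC1}\\
w_3>\nu_4s_3,\tag{AC2}\label{AC2}\\
s_4\le0.\tag{AC3}\label{AC3}
\end{gather}
The third arc is drawn only under \eqref{AC1}, and the fourth only under \eqref{AC2}. Since $W\ge\nu_4S$ on the fourth arc, \eqref{AC3} says that this arc reaches a point $(w_*,0)$ with $w_*\ge0$, which is how it is stated in \cite{LTW}.

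\begin{lemma}\label{lem:arcs}
The curves have the following properties.
\begin{itemize}
\item[(a)] Inside the four arcs, $(\dot W,\dot S)$ has the signs $(-,+)$, $(+,+)$, $(+,-)$, $(-,-)$. The vector $\dot\gamma$ never vanishes, and its direction is continuous at the junctions.
\item[(b)] Arcs 1 and 3 always end. For $i=2,4$, arc $i$ ends if and only if $\nu_i<2\sqrt{kc_i}$. If it does not, then $s_2=\infty$ or $s_4=-\infty$, respectively.
\item[(c)] For $\gamma_\sharp$, the admissible conditions hold whenever $\tau_2<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
On the $i$-th arc, $(\xi,\eta)=\dot\gamma$ solves
\begin{equation}\label{eq:tangent}
\dot\xi=kc_i\eta,\qquad \dot\eta=\nu_i\eta-\xi.
\end{equation}
Arc 1 starts with $\xi<0=\eta$. While $\xi<0$, the function $\eta$ is positive and increasing. So $\xi$ reaches $0$ in finite time, and $w_1<0<s_1$.

Since $c_2=c_1$, arc 2 starts with $\xi=0$ and $\eta=\nu_2s_1-w_1>0$. While $\eta>0$, the function $\xi$ increases. Now $z=e^{-\nu_2\tau/2}\eta$ solves $\ddot z=(\nu_2^2/4-kc_2)z$ and starts with $z,\dot z>0$. If $\nu_2<2\sqrt{kc_2}$, it has a later zero. Otherwise it increases forever, and $S\to\infty$.

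Since $\nu_3=\nu_2$, \eqref{AC1} says that arc 3 starts with $\xi>0=\eta$. Since $c_4=c_3$, \eqref{AC2} says that arc 4 starts with $\xi=0>\eta$. So the same reasoning applies to $(-\xi,-\eta)$ on these two arcs. At each junction, both one-sided velocities lie on the same open half-axis. This proves (a) and (b).

For (c), part (a) gives $s_2>s_1=1/c_-\ge1/c_+$ and $w_3>\nu_+s_3\ge\nu_-s_3$, which are \eqref{AC1} and \eqref{AC2}. Also $\tau_4<\infty$, because $\nu_-\le\nu_+<2\sqrt{kc_-}\le2\sqrt{kc_+}$. On each arc,
\[
E=\dot S^2+kc_i(S-1/c_i)^2\quad\text{satisfies}\quad \dot E=2\nu_i\dot S^2\ge0.
\]
At $\tau_1$ and $\tau_3$, the value of $c_i$ is unchanged and the switch of $\nu_i$ can only increase $|\dot S|$. Hence $E$ is nondecreasing along arcs 1--2 and along arcs 3--4. As $\dot S=0$ at $0$, $\tau_2$ and $\tau_4$, we obtain
\[
s_2-\frac1{c_-}\ge\frac1{c_-},\qquad \frac1{c_+}-s_4\ge s_2-\frac1{c_+}\ge\frac1{c_+}.
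\]
Thus $s_4\le0$.
\end{proof}

\subsection{Subcritical and supercritical regions}
Whenever $\gamma_\flat$ has $\tau_2<\infty$, we assume that it satisfies the admissible conditions. By Lemma \ref{lem:arcs}, arcs 1--2 of either curve form a graph $w=W_\ell(s)$ over $(0,s_2)$, and arcs 3--4 form a graph $w=W_r(s)$ over $(s_4,s_2)\supseteq(0,s_2)$. If $\tau_2=\infty$, put $W_r\equiv+\infty$. Define
\[
D=\big\{(w,s):\ 0<s<s_2,\ \ W_\ell(s)<w<W_r(s)\big\}.
\]
The threshold regions are
\[
\Sigma_\flat=D_\flat,\qquad \Sigma_\sharp=(\R\times\R_+)\setminus D_\sharp,\qquad
\widehat\Sigma=\big\{(G,\rho):(G/\rho,1/\rho)\in\Sigma\big\},
\]
where $\R_+=(0,\infty)$.

\begin{remark}[Agreement with \cite{LTW}]
The arcs are the curves $C_i$ and $\widetilde C_i$ of \cite[Sections 3.2 and 3.3]{LTW}. By Lemma \ref{lem:arcs}(b), $\gamma_\flat$ has only two arcs exactly when $\nu_-\ge2\sqrt{kc_+}$ (strong alignment), and $\gamma_\sharp$ has four exactly when $\nu_+<2\sqrt{kc_-}$ (weak alignment). Regard $\frac12\dot S^2$ as a function of $s=S$, and call it $P_i$ on arcs 1, 2 and $N_i$ on arcs 3, 4. Then \eqref{eq:arc} gives
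\begin{align*}
W_\ell&=\nu_is-\sqrt{2P_i},&\frac{\dd P_i}{\dd s}&=\nu_i\sqrt{2P_i}+k(1-c_is),\\
W_r&=\nu_is+\sqrt{2N_i},&\frac{\dd N_i}{\dd s}&=-\nu_i\sqrt{2N_i}+k(1-c_is).
\end{align*}
These are the functions of \cite[Section 3.4]{LTW}. So membership in $\widehat\Sigma_\flat$ and $\widehat\Sigma_\sharp$ is what the inequalities in Theorems 3.2 and 3.3 there express, with the cases of the latter read as in Section 3.3 of that paper. We do not use these formulas.
\end{remark}

\section{Proof of main results}\label{sec:proof}

\subsection{Comparison principle}
Define
\[
H_\flat(p,q)=\max_{(c,\nu)\in B}(kcp+\nu q),\qquad H_\sharp(p,q)=\min_{(c,\nu)\in B}(kcp+\nu q).
\]
Both functions are Lipschitz and positively homogeneous. For either choice of $H$, the problem
\begin{equation}\label{eq:a}
\ddot a+H(a,\dot a)=0,\qquad a(0)=0,\quad\dot a(0)=1
\end{equation}
therefore has a unique solution $a\in C^2([0,\infty))$. For $\tau\ge0$, consider the affine function
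\[
L_\tau(w,s)=a(\tau)\,w+\dot a(\tau)\,s+k\int_0^\tau a(r)\,\dd r.
\]
We write $L^\flat_\tau$ or $L^\sharp_\tau$ when the choice matters. Note that $L_0(w,s)=s$.

\begin{proposition}[Comparison principle]\label{prop:CP}
If $(w,s)$ solves \eqref{S} with initial value $(w_0,s_0)$ and $s\ge0$ on $[0,T]$, then
\[
L^\flat_T(w_0,s_0)\le s(T)\le L^\sharp_T(w_0,s_0).
\]
\end{proposition}

\begin{proof}
With $a$ and its derivatives evaluated at $T-t$, every solution of \eqref{S} satisfies
\begin{equation}\label{eq:identity}
\begin{aligned}
\frac{\dd}{\dd t}L_{T-t}\big(w(t),s(t)\big)&=-\dot aw+ka(1-cs)-\ddot as+\dot a(w-\nu s)-ka\\
&=\big(H(a,\dot a)-kca-\nu\dot a\big)\,s.
\end{aligned}
\end{equation}
The bracket is nonnegative for $H_\flat$ and nonpositive for $H_\sharp$. Integrate over $[0,T]$.
\end{proof}

\subsection{The regions as intersections of half-planes}

\begin{proposition}\label{prop:D}
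For both $\flat$ and $\sharp$,
\[
D=\big\{(w,s)\in\R^2:\ L_\tau(w,s)>0\ \text{ for all }\tau\ge0\big\}.
\]
\end{proposition}

\begin{proof}
Let $I$ be the parameter interval of $\gamma$. It is $[0,\tau_4]$ if all four arcs end, and $[0,\infty)$ otherwise. Statements about arcs or endpoints that do not exist are to be omitted.

\medskip\noindent\textbf{Step 1:} \emph{The line $L_\tau=0$ is tangent to $\gamma$ at $\gamma(\tau)$.}
Let $b\in C^1(I)$ solve $\ddot b+\nu_i\dot b+kc_ib=0$ on the $i$-th arc, with $b(0)=0$ and $\dot b(0)=1$. On that arc, $e^{\nu_i\tau}(-\dot b,b)$ solves the linear system \eqref{eq:tangent}, as does $\dot\gamma$. The two vectors point in the same direction at $\tau=0$. Hence they do so along the first arc and, by Lemma \ref{lem:arcs}(a), along all arcs.

It follows that $(b,\dot b)$ has the signs $(+,+)$, $(+,-)$, $(-,-)$, $(-,+)$ on the four arcs. For these signs, the table \eqref{eq:table} lists precisely the corners at which $kcb+\nu\dot b$ is largest (first row) or smallest (second row). So $b$ solves \eqref{eq:a}, and $b=a$ on $I$.

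For $\tau\in I$, the path $t\mapsto\gamma(\tau-t)$ solves \eqref{S} with these extremal coefficients and reaches the origin at $t=\tau$. Along it, the right side of \eqref{eq:identity} with $T=\tau$ is zero. Hence $L_\tau(\gamma(\tau))=0$, that is,
\begin{equation}\label{eq:line}
L_\tau(w,s)=a(\tau)\big(w-W(\tau)\big)+\dot a(\tau)\big(s-S(\tau)\big),\qquad\tau\in I.
\end{equation}
We have also found that $a>0$ on $(0,\tau_2)$, that $a<0$ on $(\tau_2,\tau_4)$, and that
\[
a(\tau_2)=a(\tau_4)=0,\qquad \dot a(\tau_2)<0<\dot a(\tau_4).
\]

\medskip\noindent\textbf{Step 2:} \emph{If $(w,s)\notin D$, then $L_\tau(w,s)\le0$ for some $\tau\in I$.}
If $s\le0$, take $\tau=0$. If $s\ge s_2$, take $\tau=\tau_2$. Otherwise $w\le W_\ell(s)$ or $w\ge W_r(s)$. Take the parameter $\tau$ on that graph with $S(\tau)=s$. Then \eqref{eq:line} gives $L_\tau(w,s)=a(\tau)(w-W(\tau))\le0$.

\medskip\noindent\textbf{Step 3:} \emph{If $(w,s)\in D$, then $L_\tau(w,s)>0$ for all $\tau\in I$.}
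For $\tau=0,\tau_2,\tau_4$, this follows from \eqref{eq:line} and $s_4\le0<s<s_2$. For other $\tau$, put $p=\dot a/a$. By Step 1, the graph through $\gamma(\tau)$ has slope $\dd W/\dd S=-p(\tau)$ there. By homogeneity,
\[
\dot p=-p^2-H(1,p)\ \text{ on }(0,\tau_2),\qquad \dot p=-p^2+H(-1,-p)\ \text{ on }(\tau_2,\tau_4).
\]
Solutions of scalar autonomous equations are monotone, and $p\to+\infty$ at the left end of each interval. So $p$ decreases on both. Since $S$ increases on the first interval and decreases on the second, $W_\ell$ is convex and $W_r$ is concave.

Now \eqref{eq:line} reads $L_\tau(w,s)=a(\tau)(w-\Lambda_\tau(s))$, where $\Lambda_\tau(s)=W(\tau)-p(\tau)(s-S(\tau))$ is the tangent line. On $(0,\tau_2)$ we have $a>0$ and $w>W_\ell(s)\ge\Lambda_\tau(s)$. On $(\tau_2,\tau_4)$ we have $a<0$ and $w<W_r(s)\le\Lambda_\tau(s)$. In both cases $L_\tau(w,s)>0$.

\medskip\noindent\textbf{Step 4:} \emph{Larger values of $\tau$.}
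Suppose $I=[0,\tau_4]$, and let $q=\dot a(\tau_4)>0$. Homogeneity and uniqueness in \eqref{eq:a} give $a(\tau_4+\tau)=q\,a(\tau)$. Evaluating \eqref{eq:line} at $\tau=\tau_4$ and $(w,s)=(0,0)$ gives $k\int_0^{\tau_4}a=-qs_4$. Therefore, by \eqref{AC3},
\[
L_{\tau_4+\tau}=q\,(L_\tau-s_4)\ge q\,L_\tau.
\]
So positivity for $\tau\in I$ implies positivity for all $\tau\ge0$.
\end{proof}

\subsection{Global regularity}
Let $(w,s)(t;x)$ be the value of $(G/\rho,1/\rho)$ at $(X(t;x),t)$, and let $(w_0(x),s_0(x))$ be its initial value. The next lemma serves both halves of the theorem.

\begin{lemma}\label{lem:shock}
If $T_*<\infty$, there is $y\in\T$ with $s(t;y)\to0$ as $t\uparrow T_*$. Every such $y$ satisfies \eqref{eq:shock}.
\end{lemma}

\begin{proof}
The system \eqref{S} is linear with bounded coefficients. So $(w,s)$ and its time derivative are bounded on $[0,T_*)\times\T$, and $(w,s)$ extends continuously to $[0,T_*]\times\T$. If $s$ had no zero on this compact set, then $\rho=1/s$ and $G=w/s$ would be bounded, contrary to Theorem \ref{thm:LWP}. Thus $s(T_*;y)=0$ for some $y$.

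Along any such characteristic, $\rho\to\infty$, $s'\to w(T_*)$ and $w'\to k$. Since $s>0$ before $T_*$, we must have $w(T_*)\le0$. So near $T_*$ we have $w<0$, and both $|w|$ and $s$ decrease. Consequently
\[
s(t)=\int_t^{T_*}\big(|w|+\nu s\big)\,\dd r\le(T_*-t)\big(|w(t)|+\nu_+s(t)\big).
\]
Dividing by $s(t)$ gives $\pa_xu\le G\le\nu_+-(T_*-t)^{-1}\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, global well-posedness]
Suppose $T_*<\infty$, and take $y$ from Lemma \ref{lem:shock}. Proposition \ref{prop:CP} gives $s(t;y)\ge L^\flat_t(w_0(y),s_0(y))$ for $t<T_*$. Letting $t\uparrow T_*$, we get $L^\flat_{T_*}(w_0(y),s_0(y))\le0$. Since $(w_0(y),s_0(y))\in D_\flat$, this contradicts Proposition \ref{prop:D}.
\end{proof}

\subsection{Finite-time singularity formation}

\begin{proof}[Proof of Theorem \ref{thm:main}, finite time blowup]
Since $(w_0(x_*),s_0(x_*))\notin D_\sharp$, Proposition \ref{prop:D} provides $\tau_*$ with $L^\sharp_{\tau_*}(w_0(x_*),s_0(x_*))\le0$. By Proposition \ref{prop:CP}, no solution of \eqref{S} starting from this point can have $s>0$ on all of $[0,\tau_*]$. Hence $T_*\le\tau_*$, and Lemma \ref{lem:shock} gives \eqref{eq:shock}.
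\end{proof}

\section{Extensions}\label{sec:extensions}

\subsection{Optimality of the subcritical region}
The convex set $K=\{L^\flat_\tau>0\text{ for all }\tau\ge0\}$ is defined without any admissible condition, and our proof of global regularity applies to all data with values in $K$. Conversely, suppose $L^\flat_T(w_0,s_0)\le0$. Choose $(c(t),\nu(t))$ to attain the maximum in $H_\flat$ at $(a,\dot a)(T-t)$. Then \eqref{eq:identity} gives $s(T)\le0$. So $K$ is exactly the set of states from which every solution of \eqref{S} keeps $s>0$. In particular, $\Sigma_\flat$ cannot be enlarged by an argument that uses only \eqref{S} and \eqref{eq:box}.

\subsection{Invariance}
Integrating \eqref{eq:identity} over $[0,t]$ shows that, as long as $s\ge0$,
\[
L^\flat_{T-t}(w(t),s(t))\ge L^\flat_T(w_0,s_0),\qquad L^\sharp_{T-t}(w(t),s(t))\le L^\sharp_T(w_0,s_0),\qquad T\ge t.
\]
Hence $\Sigma_\flat$ is invariant, and $\Sigma_\sharp$ is invariant until $s$ vanishes. This recovers \cite[Propositions 4.3 and 4.4]{LTW}.

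\subsection{Blowup time}
The time $\tau_*$ is the parameter of a point of $\gamma_\sharp$, chosen in Step 2 above. For weak alignment, every supercritical solution therefore breaks down by the time $\tau_4$ of $\gamma_\sharp$, which depends only on $k$ and $B$.

\appendix
\section{Local well-posedness and regularity criterion}\label{sec:LWP}
We use the following standard fact about linear transport. Let $\sigma>\frac12$, $v\in L^\infty(0,T;H^{\sigma+1})$, $g\in L^\infty(0,T;H^\sigma)$ and $f_0\in H^\sigma$. Then $\pa_tf+\pa_x(vf)=g$ has a unique solution $f\in C([0,T];H^\sigma)$ with $f(0)=f_0$. It is obtained by integrating along the flow of $v$, and it satisfies
\begin{equation}\label{T}\tag{T}
\|f(t)\|_{H^\sigma}\le\|f_0\|_{H^\sigma}+\int_0^t\Big(\|g\|_{H^\sigma}+C\|\pa_xv\|_{L^\infty}\|f\|_{H^\sigma}+C\|v\|_{H^{\sigma+1}}\|f\|_{L^\infty}\Big)\,\dd t'.
\end{equation}
See \cite[Chapter 3]{BCD} for the linear theory. The bound \eqref{T} is the $H^\sigma$ energy estimate combined with the Kato-Ponce commutator inequality \cite{KP} of order $\sigma+1$.

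\begin{proof}[Proof of Theorem \ref{thm:LWP}]
Write $\bar u=\int_\T u\,\dd x$, $Y=\|\rho\|_{H^\sigma}+\|G\|_{H^\sigma}$ and $Af=\|\psi\|_{L^1}f-\psi*f$. Let $\mathcal B$ be the closed ball of radius $R$ in $L^\infty(0,T;H^{\sigma+1})$. It is complete for the distance $d$ of $L^\infty(0,T;L^2)$.

For $v\in\mathcal B$, solve \eqref{eq:main} with $v$ in place of $u$ and with data $(\rho_0,G_0)$. Then $\rho>0$, and $G-\psi*\rho$ has mean zero by \eqref{A1}. Define $u=\Phi(v)\in C([0,T];H^{\sigma+1})$ by
\begin{equation}\label{eq:Phi}
\pa_xu=G-\psi*\rho,\qquad \bar u(t)=\bar u_0+\int_0^t\!\!\int_\T v\,A\rho\,\dd x\,\dd t'.
\end{equation}
When $v=u$, the equation for $G$ is the $x$-derivative of \eqref{eq:u}, and the equation for $\bar u$ is its mean. So the fixed points of $\Phi$ are exactly the solutions of \eqref{eq:EPA} with $u\in\mathcal B$.

We have $\|u\|_{H^{\sigma+1}}\le C_0(|\bar u|+Y)$. Choose $R\ge C_0(|\bar u_0|+Y(0)+2)$. By \eqref{T}, the embedding $H^\sigma\subset L^\infty$ and Gr\"onwall's inequality, $Y\le Y(0)+1$ and $|\bar u|\le|\bar u_0|+1$ on $[0,T]$ if $T$ is small in terms of $R$. Then $\Phi$ maps $\mathcal B$ into itself.

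For $v_1,v_2\in\mathcal B$, set
\[
r=\int_0^t(v_2\rho_2-v_1\rho_1)\,\dd t',\qquad h=\int_0^t(kr+v_2G_2-v_1G_1)\,\dd t'.
\]
Then $\pa_xr=\rho_1-\rho_2$, $\pa_xh=G_1-G_2$, and
\[
\pa_tr+v_1\pa_xr=(v_2-v_1)\rho_2,\qquad \pa_th+v_1\pa_xh=kr+(v_2-v_1)G_2.
\]
The $L^2$ energy estimate gives $\|r\|_{L^2}+\|h\|_{L^2}\le C_RT\,d(v_1,v_2)$. Up to its mean, $u_1-u_2$ equals $h-\psi*r$. Its mean is the time integral of
\[
\int_\T\big((v_1-v_2)A\rho_2-\pa_xv_1\,Ar\big)\,\dd x.
\]
Hence $d(u_1,u_2)\le C_RT\,d(v_1,v_2)$, and $\Phi$ is a contraction for small $T$. This gives existence and uniqueness, with a lifespan bounded below in terms of $|\bar u_0|+Y(0)$.

Finally, suppose that $T_*<\infty$ and that $m=1+\|\rho\|_{L^\infty}+\|G\|_{L^\infty}$ is integrable on $(0,T_*)$. We have $\|\pa_xu\|_{L^\infty}\le\|G\|_{L^\infty}+\nu_+\le Cm$. Since $A\rho$ has mean zero and $\|A\rho\|_{L^1}\le2\nu_+$, \eqref{eq:Phi} gives $|\dd\bar u/\dd t|\le Cm$. So $\bar u$ is bounded, and \eqref{T} yields
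\[
Y(t)\le Y(0)+C\int_0^tm\,(1+Y)\,\dd t'.
\]
Thus $Y$ is bounded as well, and the solution extends beyond $T_*$. This is a contradiction.
\end{proof}

\end{document}
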